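\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bn}{\mathbf{n}}

\title[Triply periodic discrete minimal surfaces]{Embedded triply periodic minimal surfaces from\\ branched circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every closed oriented non-flat minimal surface in a flat $3$-torus is a limit of discrete minimal surfaces in the same torus, both of Koebe type and of general type. The periods close exactly, and no symmetry or nondegeneracy is assumed. The discrete surfaces are embedded whenever the smooth one is. In particular, every flat $3$-torus contains embedded discrete minimal surfaces of every genus at least three. Embeddedness is deduced from a discrete argument principle for the faces of a discrete minimal surface.
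\end{abstract}
\maketitle

\section{Introduction}

Bobenko, Hoffmann and Springborn \cite{BHS} used circle patterns on the sphere as Gauss maps of polyhedral minimal surfaces. Their construction fits into the curvature theory of Bobenko, Pottmann and Wallner \cite{BPW}. There a polyhedral surface comes with a parallel polyhedral surface $P$, its Gauss polyhedron, and is called minimal if each face has zero mixed area with the corresponding face of $P$. We are concerned with two choices of $P$.
\begin{itemize}
\item \emph{Koebe type} \cite{BBS}. The edges of $P$ touch the unit sphere, so that its faces cut out a circle packing.
\item \emph{General type} \cite{Lam1}. The faces of $P$ touch the unit sphere. Minimality then reads $\sum \ell\tan\frac{\alpha}{2}=0$ on each face, where $\ell$ and $\alpha$ are the edge lengths and dihedral angles. Local convexity of $P$ means that the face normals form a Delaunay circle pattern.
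\end{itemize}
Building on his work with Pinkall \cite{LP}, Lam found a Weierstrass representation for each type \cite{Lam1,Lam2}. It produces the simply connected discrete minimal surfaces from infinitesimal deformations of circle packings and circle patterns.

These formulas leave two problems open, and Lam and Yasumoto pose both in their survey \cite{LY}. The first is to construct, in a systematic way, discrete minimal surfaces with non-trivial topology, such as triply periodic ones. The second is to decide when the faces are embedded, since the formulas allow them to be self-intersecting polygons. The periodic examples in \cite{BHS,BBS} are obtained by reflecting a symmetric piece, as are those of Rossman \cite{Ro} for a different notion of minimality. The convergence theorem in \cite{BHS} concerns pieces without umbilics, whereas every non-flat triply periodic minimal surface has umbilics.

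We show that every smooth triply periodic minimal surface has discrete counterparts with the same lattice and with embedded faces. As usual in this theory, edges may have length zero. Such edges, and faces that shrink to a point, are discarded when the faces are glued to a surface.

\begin{theorem}\label{thm:main}
Let $X:M\to\R^3/\Lambda$ be a non-flat minimal immersion of a closed connected oriented surface into a flat torus, with Gauss map $N$, and let $\delta>0$. For each of the two types there is a discrete minimal surface in $\R^3/\Lambda$ with the following properties.
\begin{enumerate}
\item Its Gauss map is a branched circle packing on $M$ (Koebe type) or a branched Delaunay circle pattern on $M$ (general type).
\item Its faces are simple polygons of diameter less than $\delta$. Together they form the normal graph $X+\varphi N$ of a function $\varphi:M\to\R$ with $\sup|\varphi|+\Lip\varphi<\delta$. In particular, it is embedded if $X$ is an embedding and $\delta$ is small.
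\item With this discrete Gauss map, every homomorphism $\pi_1(M)\to\R^3$ is the period homomorphism of exactly one discrete minimal surface, up to translation.
\end{enumerate}
\end{theorem}

The theorem applies for instance to the gyroid, which is embedded \cite{GW} and has no straight lines or mirror planes to reflect in. It also applies to surfaces with Jacobi fields other than translations, such as the bifurcation points in \cite{KPS}. Traizet \cite{Tr} proved that every flat $3$-torus contains a closed embedded orientable minimal surface of each genus $g\ge3$. This gives the following.

\begin{corollary}
Every flat $3$-torus contains embedded discrete minimal surfaces of Koebe type, and of general type, of every genus $g\geq3$.
\end{corollary}

For the second problem we give a criterion that involves only the boundary. It requires neither a fine nor a regular mesh.

\begin{theorem}\label{thm:univalence}
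Consider a disk made of finitely many unbranched faces of a discrete minimal surface with locally convex Gauss polyhedron. Suppose that the normals of these faces and of their neighbors lie in an open hemisphere with center $\bn$, and that the boundary of the disk projects injectively along $\bn$. Then every face of the disk is a simple polygon or a point, and the faces form a graph over the domain enclosed by the projected boundary.
\end{theorem}

The reason is that an unbranched minimal face never winds positively around a point, so there is no cancellation when winding numbers are summed over the faces. This is close in spirit to Tutte's embedding theorem \cite{Tu} and its proof by index counting \cite{GGT}. The difficulty in Theorem \ref{thm:main} lies at the branch points of the Gauss map, where this property can fail. We place a circle of radius $\rho$ at each branch value and let all the other circles shrink. The limit is a smooth minimal surface with a flat cap at each umbilic. For small $\rho$ the caps wind in the right direction, and they also remove any degeneracy of the Jacobi operator. The proof is summarized by the diagram
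\[
\text{discrete minimal surface}\ \xrightarrow[\text{Proposition \ref{prop:discrete}}]{\text{mesh}\,\to\,0}\ \text{capped minimal surface}\ \xrightarrow[\text{Proposition \ref{prop:caps}}]{\rho\,\to\,0}\ X .
\]

Section \ref{sec:background} fixes notation. Section \ref{sec:faces} studies winding numbers of faces and proves Theorem \ref{thm:univalence}. Section \ref{sec:gauss} constructs the Gauss polyhedra, and Section \ref{sec:caps} analyzes the capped surfaces. The discrete period problem is solved in Section \ref{sec:periods}, and Theorem \ref{thm:main} is proved in Section \ref{sec:embedded}.

\section{Background}\label{sec:background}

Let $P$ be a simple convex polytope containing the origin in its interior. Its normal fan is a geodesic triangulation of $\Sp$. Let $N:M\to\Sp$ be a branched covering whose branch values are pairwise non-adjacent vertices. We pull back the orientation, the metric and the triangulation, and obtain a simplicial triangulation $G$ of $M$. The pair $(P,N)$ is our \textbf{Gauss polyhedron}. A vertex $i$ of $G$, or of its lift to the universal cover $\tilde M$, has a normal $N_i$ and a local degree $m_i$. We write $c_i$ for the distance from the origin to the corresponding facet of $P$, and $\theta_{ij}$ for the length of the edge $ij$.

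A function $h$ on the vertices of $\tilde M$ determines a \textbf{parallel polyhedral surface} $f$. It has one vertex $f_T$ for each triangle $T$, defined by $\langle f_T,N_i\rangle=h_i$ for $i\in T$. Its face $i$ is the closed polygon through the points $f_T$ with $T\ni i$, and lies in the plane $\Pi_i=\{\langle\cdot,N_i\rangle=h_i\}$. A face is \emph{unbranched} if $m_i=1$, and \emph{collapsed} if it is a point. We extend $h$ to $\tilde M$ by $h=\langle f_T,N\rangle$ on $T$ and call such functions \emph{piecewise linear}. Translating $f$ adds a \emph{linear function} $\langle y,N\rangle$ to $h$. A function $h$ on $\tilde M$ has \textbf{periods} $\lambda:\pi_1(M)\to\R^3$ if
\[
h(\sigma x)=h(x)+\langle\lambda(\sigma),N(x)\rangle\qquad\text{for all }\sigma\in\pi_1(M).
\]
For piecewise linear $h$ this says $f_{\sigma T}=f_T+\lambda(\sigma)$.

Around a vertex $i$ we use polar coordinates $(r,\phi)$ with $\phi\in\R/2\pi m_i\mathbb Z$, so that $N=N_i\cos r+e(\phi)\sin r$. The edge $ij$ leaves $i$ in a direction $\phi_{ij}$, and consecutive directions differ by less than $\pi$. On the star of $i$ we have
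\begin{equation}\label{eq:conical}
h=h_i\cos r+v_i^h(\phi)\sin r,\qquad f_T=h_iN_i+v_i^h\,e+(v_i^{h})'e' ,
\end{equation}
where
\[
v^h_i(\phi_{ij})=\frac{h_j-h_i\cos\theta_{ij}}{\sin\theta_{ij}},\qquad v_i^h+(v_i^h)''=\sum_j\ell_{ij}(h)\,\delta_{\phi_{ij}} .
\]
Here $\ell_{ij}(h)=\ell_{ji}(h)$ is the signed length of the edge of $f$ dual to $ij$. The function $c$ describes $P$ itself, and convexity gives $\ell_{ij}(c)>0$.

The \textbf{mixed area} of corresponding faces is
\begin{equation}\label{eq:mixed}
A_i(h,g)=\frac12\int\big(v_i^hv_i^g-(v_i^h)'(v_i^g)'\big)\,d\phi=\frac12\sum_j\ell_{ij}(h)\,\frac{g_j-g_i\cos\theta_{ij}}{\sin\theta_{ij}} .
\end{equation}
It is symmetric and vanishes if $g$ is linear. Hence it is defined on $G$ when $h$ and $g$ have periods.

\begin{definition}[\cite{BPW}]
The face $i$ is \emph{minimal} if $A_i(h,c)=0$. If all faces are minimal, $f$ is a \emph{discrete minimal surface}. It is of \emph{general type} if $c\equiv1$. It is of \emph{Koebe type} if $P$ cuts out a circle packing with radii $R_i$, that is, $c_i=\cos R_i$ and $\theta_{ij}=R_i+R_j$.
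\end{definition}

In these two cases $v_i^c(\phi_{ij})$ equals $\tan(\theta_{ij}/2)$ and $\sin R_i$ respectively, and one recovers the definitions in \cite{Lam1,Lam2}.

Let $h$ have periods and let $g,k$ be piecewise linear on $M$. Collecting the terms of \eqref{eq:mixed} edge by edge gives
\begin{equation}\label{eq:sym}
\sum_ik_iA_i(h,g)=\sum_ig_iA_i(h,k),
\end{equation}
with sums over the vertices of $G$.

For any $h\in H^1_{\rm loc}(\tilde M)$ with periods, the distribution $(\Delta+2)h$ descends to $M$. For $g\in H^1(M)$ we put
\[
a(h,g)=-\langle(\Delta+2)h,g\rangle=\int_{\tilde M}\langle\nabla h,\nabla(\chi g)\rangle-2h\chi g ,
\]
where $\chi$ is a cutoff function whose translates sum to $1$. If $h$ is piecewise linear, $(\Delta+2)h$ is the measure with density $\ell_{ij}(h)$ along the edge $ij$. A piecewise linear $g$ has integral $(g_i+g_j)\tan(\theta_{ij}/2)$ over this edge. With \eqref{eq:sym} we obtain
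\begin{equation}\label{eq:galerkin}
a(h,g)=-2\sum_ig_iA_i(h,1)=-2\sum_iA_i(h,g).
\end{equation}
Compare the discrete spherical Laplacian of \cite{IL}. We also need a form of Minkowski's inequality.

\begin{lemma}\label{lem:mink}
An unbranched minimal face has $A_i(h,h)\le0$. Suppose in addition that the angles of the triangles at $i$ lie in $[\alpha_0,\pi-\alpha_0]$, and that the ratios of the numbers $v_i^c(\phi_{ij})$ are at least $\alpha_0>0$. Then $\sum_j\ell_{ij}(h)^2\le-C(\alpha_0)A_i(h,h)$.
\end{lemma}
\begin{proof}
By Fourier expansion, $\int (v^2-v'^2)$ is a nondegenerate form with one positive direction on $H^1(\R/2\pi\mathbb Z)$ modulo $\cos\phi$ and $\sin\phi$. It is positive on $v_i^c$ and hence negative definite on the orthogonal complement of $v_i^c$.

For the uniform bound, normalize $\max_jv_i^c(\phi_{ij})=1$. The angles and the values of $v_i^c$ then range over a compact set defined by the stated bounds and by $\ell_{ij}(c)\ge0$. On this set $2A_i(c,c)\ge\alpha_0\int v_i^c>0$, so the claim follows by compactness.
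\end{proof}

\section{Winding numbers of faces}\label{sec:faces}

This section is local. Of the convexity of $P$ it uses only $\ell_{ij}(c)>0$.

Fix a face $i$ and a point $y\in\Pi_i$. Consider the cyclic sequence
\[
s_j=h_j-\langle y,N_j\rangle,\qquad j\text{ a neighbor of }i,
\]
and let $S_i(y)$ be its number of sign changes after zeros are deleted. The function $v=v_i^h-\langle y,e\rangle$ satisfies $v(\phi_{ij})=s_j/\sin\theta_{ij}$. Between two consecutive directions it is a positive combination of its two end values. So it also has $S_i(y)$ sign changes.

The first part of the next lemma is the polygonal case of the index formula for hedgehogs \cite{MM}. We orient $\Pi_i$ by $N_i$.

\begin{lemma}\label{lem:index}
\begin{enumerate}
\item If no $s_j$ vanishes, the face has winding number $m_i-S_i(y)/2$ around $y$.
\item Suppose the face is not collapsed, and parametrize it by arc length. Its passages through $y$ correspond bijectively to those maximal runs of zeros in $(s_j)$ that either have length at least two or lie between two entries of the same sign. If $j$ is the first or last index of such a run, then $\ell_{ij}(h)\neq0$.
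\end{enumerate}
\end{lemma}
\begin{proof}
Take $y$ as the origin. By \eqref{eq:conical}, the polygon has coordinates $(v,v')$ in the frame $(e,e')$, and the edge dual to $ij$ fills in the jump of $v'$ at $\phi_{ij}$. The frame makes $m_i$ turns. The curve $(v,v')$ crosses the axis $v=0$ exactly at the sign changes, and always clockwise. This proves (1).

The vertex between the edges $j$ and $j+1$ equals $y$ if and only if $s_j=s_{j+1}=0$. The point $y$ is interior to the edge $j$ if and only if $s_j=0$ and $s_{j-1}s_{j+1}>0$. This proves (2).
\end{proof}

\begin{definition}
The face $i$ is a \emph{saddle face} if $S_i(y)\ge2m_i$ for all $y\in\Pi_i$.
\end{definition}

Thus a saddle face has no positive winding number. For a function $v$ on $\R/2\pi m\mathbb Z$ we write $\hat v(k)=\int ve^{-\sqrt{-1}k\phi/m}d\phi$.

\begin{lemma}\label{lem:saddle}
\begin{enumerate}
\item An unbranched minimal face is collapsed or a saddle face.
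\item Being a saddle face is an open condition on $h$.
\item For each $m$ there is a constant $C_m$ such that a face with $m_i=m$ is a saddle face whenever
\begin{equation}\label{eq:fourier}
|\hat v_i^h(m+1)|>C_m\max_{|k|<m}|\hat v_i^h(k)| .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:mixed}, $0=2A_i(c,h-\langle y,N\rangle)=\sum_j\ell_{ij}(c)s_j/\sin\theta_{ij}$. Hence the $s_j$ take both signs, unless they all vanish and the face is the point $y$.

(2) The number of sign changes is lower semicontinuous. This gives openness for $y$ in a compact set. For large $y$, the normalized values of $v$ are close to those of $-\langle y/|y|,e\rangle$. These have $2m_i$ sign changes, and the directions $y/|y|$ form a compact set.

(3) This is a quantitative form of the Sturm--Hurwitz argument. Changing $y$ affects only $\hat v(\pm m)$. Suppose that for some $y$ the function $v$ has $2d\le 2m-2$ sign changes, located at $\phi_1,\dots,\phi_{2d}$. With a suitable sign, $t=\pm\prod_l\sin\frac{\phi-\phi_l}{2m}$ satisfies $tv\ge0$. It is a trigonometric polynomial of degree $d$ in $\phi/m$. Its coefficients have modulus at most $1$, and the extreme ones have modulus $4^{-d}$. For all $n$,
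\[
|\widehat{tv}(n)|\le\widehat{tv}(0)\le(2d+1)\max_{|k|\le d}|\hat v(k)| .
\]
For $n\geq1$ this bounds $|\hat v(n+d)|$ in terms of the $|\hat v(k)|$ with $|k|<n+d$. By induction \eqref{eq:fourier} fails for a constant depending only on $m$.
\end{proof}

Now let $I$ be a finite set of vertices of $\tilde M$ and $\bn$ a unit vector. We assume:
\begin{itemize}
\item[$(*)$] $\langle\bn,N_j\rangle>0$ for all $j$ in $I$ or adjacent to $I$, and each face in $I$ is a saddle face or is unbranched and minimal.
\end{itemize}
Let $\pr$ be the orthogonal projection along $\bn$, onto the plane oriented by $\bn$. Let $\Gamma$ be the sum of the projected faces in $I$, viewed as a $1$-cycle. It is carried by the projections of the edges dual to $ij$ with $i\in I$ and $j\notin I$. We denote the union of these projections, including those of length zero, by $|\Gamma|$.

At a generic point, $\wind(\Gamma,\cdot)$ is the sum of the winding numbers of the projected faces, and each of these is at most $0$. The following argument principle also detects faces that merely touch themselves.

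\begin{proposition}\label{prop:argument}
Assume $(*)$. Suppose a face $i\in I$ is not collapsed and passes $n$ times through a point $y$. Then there are a function $h'$ arbitrarily close to $h$ and a point $z$ arbitrarily close to $\pr(y)$ such that the cycle $\Gamma'$ of $h'$ satisfies $\wind(\Gamma',z)\le-n$.
\end{proposition}
\begin{proof}
Let $Z\subset I$ be the set of collapsed faces. These are unbranched, and the other faces in $I$ are saddle faces.

Consider one of the $n$ runs given by Lemma \ref{lem:index}(2). Suppose it is preceded by the sign $\varepsilon_1$ and followed by the sign $\varepsilon_2$. Its first and last indices are not in $Z$. We set $g=-\varepsilon_1$ at the first and $g=-\varepsilon_2$ at the last, which is consistent for a run of length one. We do this for all $n$ runs, and set $g=0$ at all other vertices outside $Z$.

On $Z$ we define $g$ by the equations $A_k(g,c)=0$, $k\in Z$. Since $A_k(\langle\bn,N\rangle,c)=0$, in the unknowns $t_j=g_j/\langle\bn,N_j\rangle$ they read
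\[
\sum_j\frac{\ell_{kj}(c)\langle\bn,N_j\rangle}{\sin\theta_{kj}}\,(t_j-t_k)=0 .
\]
The weights are positive, so this Dirichlet problem is solvable by the maximum principle.

Put $h'=h+\epsilon g$ with $\epsilon>0$ small. By Lemma \ref{lem:saddle}, $h'$ satisfies $(*)$. The plane $\Pi_i$ is unchanged, and each run contributes two new sign changes. Hence $S_i(y)\ge2m_i+2n$ for $h'$. The same holds at generic points of $\Pi_i$ close to $y$. There the face $i$ has winding number at most $-n$, and all other projected faces have winding number at most $0$.
\end{proof}

\begin{corollary}\label{cor:argument}
Assume $(*)$.
\begin{enumerate}
\item All vertices of the faces in $I$ project into the convex hull of $|\Gamma|$.
\item Let $O$ be an open set disjoint from $|\Gamma|$ on which $\wind(\Gamma,\cdot)=-1$. Then every face in $I$ that projects into $O$ is a point or a negatively oriented simple polygon.
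\end{enumerate}
\end{corollary}
\begin{proof}
Away from $|\Gamma|$ the winding number is stable under perturbation. So Proposition \ref{prop:argument} gives $n\le-\wind(\Gamma,\pr(y))$ there. This proves (2), and it proves (1) for faces that are not collapsed.

Adjacent collapsed faces coincide. So a collapsed face is either a vertex of a face in $I$ that is not collapsed, or it projects into $|\Gamma|$.
\end{proof}

Suppose the faces under consideration are points or negatively oriented simple polygons. An edge of nonzero length belongs to two polygons, which traverse it in opposite directions. Gluing the polygons along these edges gives an oriented surface $\Sigma$. The projection $\pr$ is an \emph{open} map on the interior of $\Sigma$. Indeed, the two polygons at an edge lie on opposite sides of it, and the corners at a vertex all turn the same way and close up. An open map whose generic fibers have at most one point is injective.

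\begin{proof}[Proof of Theorem \ref{thm:univalence}]
Here $\Gamma$ is a simple closed polygon, and so is every nearby $\Gamma'$. By Proposition \ref{prop:argument}, no face passes twice through a point. So the faces are points or negatively oriented simple polygons.

Adding winding numbers shows that a generic point is covered once if it lies inside $\Gamma$, and not at all otherwise. By openness, the interior of $\Sigma$ is mapped injectively to the inside of $\Gamma$. The boundary is mapped bijectively onto $\Gamma$. Since $\Sigma$ is compact, $\pr$ is a homeomorphism onto the closed domain.
\end{proof}

\section{Gauss polyhedra with large circles}\label{sec:gauss}

From now on $X$ is the immersion of Theorem \ref{thm:main}. We use the same letter for its lift $\tilde M\to\R^3$, whose periods we call $\lambda$. Its Gauss map $N$ is a branched covering. Let $B\subset\Sp$ be the set of branch values and $\cB=N^{-1}(B)$. A point $p\in\cB$ has local degree $m_p\ge1$, and we put $\bar m=\max m_p$.

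Let $\rho>0$ be small, so that in particular the disks $D(b,4\rho)$ with $b\in B$ are disjoint. Let $\Omega$ be the complement in $\Sp$ of the closed disks of radius $\rho$ around $B$.

\begin{lemma}\label{lem:mesh}
For each of the two types there are a constant $\alpha_0>0$ and simple polytopes $P_n$ of that type whose normal fans have the following properties.
\begin{enumerate}
\item For each $b\in B$ there is a vertex $b_n\to b$, called a \emph{pole}. The lengths of the edges at the poles tend uniformly to $\rho$. The lengths of all other edges tend uniformly to $0$.
\item The triangles that contain no pole have all angles at least $\alpha_0$.
\item Call a vertex \emph{round} if it is not a pole (Koebe type), or if it is neither a pole nor adjacent to one (general type). Then the additional hypotheses of Lemma \ref{lem:mink} hold at all round vertices.
\end{enumerate}
For the Koebe type, the radii tend to $\rho$ at the poles and uniformly to $0$ elsewhere.
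\end{lemma}

\begin{proof}
\emph{General type.} We follow Chew \cite{Ch}. Mark equally spaced points on each boundary circle of $\Omega$, at a small distance $\epsilon$ from each other. Extend them to a maximal $\epsilon$-separated subset of $\overline\Omega$, and add $B$. Consider the circumscribed disk of a Delaunay cell.

If its center lies in $\overline\Omega$, its radius is at most $\epsilon$. Any triangle spanned by vertices of the cell has sides at least $\epsilon$, so its angles are bounded below.

If its center lies in $D(b,\rho)$, its radius is less than $\rho$. It can leave $D(b,\rho)$ only between two consecutive marked points, and each point of the part outside is at distance less than $\epsilon$ from one of them. So the cell is the triangle spanned by these two points and $b$.

A small generic perturbation of the points subdivides the cells into triangles. We take $P_n=\bigcap_i\{\langle\cdot,N_i\rangle\le1\}$ with $\epsilon\to0$.

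\emph{Koebe type.} We adapt the argument of Rodin and Sullivan \cite{RS} and use three of its standard ingredients; see also \cite{St}.
\begin{itemize}
\item Every simplicial triangulation of the sphere is the tangency graph of a circle packing.
\item If a circle in the plane is surrounded by a bounded number of circles, their radii are at least a constant times its radius (ring lemma).
\item If a circle is surrounded by $k$ hexagonal generations, the ratios of its radius to the neighboring radii tend to $1$ as $k\to\infty$, uniformly in the packing.
\end{itemize}

Project $\Omega$ stereographically to a bounded plane domain. Take a subcomplex of the equilateral lattice of mesh $1/n$ which lies in $\Omega$ and is a surface bounded by disjoint simple polygons, one within $O(1/n)$ of each boundary circle. Join each polygon to a new vertex, a pole. All other vertices then have degree at most $7$. Take a packing for this triangulation of the sphere. Normalize it so that the tangency points of three lattice edges, nearest to three fixed points of $\Omega$, lie at those points.

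Let $x\in\overline\Omega$ and let $t_1<t_2$ be small. The lattice vertices within distance $t_1$ of $x$ are separated from those beyond $t_2$ by disjoint chains spaced $O(1/n)$ apart. The chain at distance $t$ has $O(nt)$ vertices, and it is either closed or has both ends adjacent to one pole. The sphere has finite area. So by the Cauchy--Schwarz inequality, for large $n$ the spherical radii along one of the chains add up to $O((\log t_2/t_1)^{-1/2})$.

If necessary, close this chain up along the shorter arc of the circle of the pole. We get a short closed curve, one side of which has small diameter. The outer side contains two of the three normalizing points, so the inner side is the small one. Hence the radii at the lattice vertices tend uniformly to $0$. Moreover, along a subsequence, the maps from lattice vertices to centers converge uniformly to a continuous map $\Psi:\overline\Omega\to\Sp$. We may assume that the disks of the poles converge as well.

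The map $\Psi$ fixes three points. By the third ingredient it is a limit of embeddings whose dilatation tends to $1$ locally in $\Omega$, so it is a conformal embedding of $\Omega$. Its image avoids the limit disks, and it maps each boundary circle onto the boundary of the corresponding limit disk. No limit disk is a point, because $\Psi$ cannot be constant on a boundary circle. Thus $\Psi$ is a conformal map between finitely connected circle domains. By Koebe's uniqueness theorem it is a M\"obius transformation, and hence the identity. This proves (1).

Apply the ring lemma at a round vertex $i$, after stereographic projection from $-N_i$. It shows that adjacent round vertices have comparable radii. The angle $\alpha$ at $i$ in a triangle $ijk$ satisfies
\[
\tan^2\frac\alpha2=\frac{\sin R_j\sin R_k}{\sin R_i\sin(R_i+R_j+R_k)} ,
\]
which is bounded above and below even if $k$ is a pole. This gives (2) and (3) for $P_n=\bigcap_i\{\langle\cdot,N_i\rangle\le\cos R_i\}$.
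\end{proof}

Choose diffeomorphisms $\Phi_n$ of $\Sp$ that converge smoothly to the identity, send $b$ to $b_n$, and are rotations on each $D(b,3\rho)$. Our Gauss polyhedra are the pairs $(P_n,N^n)$ with $N^n=\Phi_n\circ N$. The poles of the resulting triangulation of $M$ are the points of $\cB$, and all other vertices are unbranched. The metrics pulled back by $N^n$ converge to the one pulled back by $N$. On $\{r<3\rho\}$ around $\cB$ they agree with it, so we can use the same polar coordinates for all $n$.

\section{Minimal surfaces with flat caps}\label{sec:caps}

In this section $\Delta$ and $a$ refer to the metric pulled back by $N$. We call the disks $\{r<\rho\}$ around the points of $\cB$ the \emph{caps}. Let $W_\rho\subset H^1(M)$ be the space of functions that have the form
\[
g=g_p\cos r+v_p^g(\phi)\sin r
\]
on each cap. For such functions $A_p$ is defined by the integral in \eqref{eq:mixed}.

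Choose a smooth map $Y:\tilde M\to\R^3$ with periods $\lambda$ that is locally constant on $\{r<3\rho\}$, and put $h^0=\langle Y,N\rangle$. Let $\kappa=\cos\rho$ for the Koebe type and $\kappa=1$ for the general type.

\begin{definition}
A \emph{capped solution} with periods $s\lambda$, where $s\in\R$, is a function $u\in sh^0+W_\rho$ such that
\begin{equation}\label{eq:capped}
a(u,g)+2(1-\kappa)\sum_{p\in\cB}A_p(u,g)=0\qquad\text{for all }g\in W_\rho .
\end{equation}
\end{definition}

Outside the caps, $(\Delta+2)u=0$. For any solution of this equation, $X_u=\nabla u+uN$ is a branched minimal surface with Gauss map $N$, or a constant; see \cite{MR}. In particular $X_u$ is harmonic. The function $h_X=\langle X,N\rangle$ is a solution, and it gives back $X$.

\subsection{Separation of variables}
Near $p\in\cB$ we expand in an orthonormal basis $\Theta_\mu(\phi)$ of multiples of $\cos\gamma\phi$ and $\sin\gamma\phi$, with $\gamma=\gamma_\mu\in\frac1{m_p}\mathbb Z_{\ge0}$. The index $\mu$ also records $p$. A mode is \emph{low} if $0<\gamma<1$ and \emph{high} if $\gamma>1$. Sums over $\mu$ run over the low and high modes only. The modes $\gamma=0,1$ of a bounded solution of $(\Delta+2)u=0$ form a linear function.

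Put $\tau=\tan(r/2)$ and $\varrho=\tan(\rho/2)$. In the low and high modes, the radial solutions are spanned by $J_\gamma$ and $J_{-\gamma}$, where
\begin{equation}\label{eq:J}
J_\gamma=\tau^\gamma(\gamma+\cos r),\qquad \sin r\,J_\gamma'=\cos r\,J_\gamma+(\gamma^2-1)\tau^\gamma .
\end{equation}
Their Wronskian is $\sin r\,(J_{-\gamma}J_\gamma'-J_\gamma J_{-\gamma}')=2\gamma(1-\gamma^2)$. For a solution $g$ that is bounded near $p$, let $\xi_\mu(g)$ be the coefficient of $J_\gamma\Theta_\mu$.

Let $\cK$ be the space of bounded solutions on $M$. It is the kernel of the Jacobi operator of $X$ and has finite dimension. Let $\cK_0\subset\cK$ be a complement of the linear functions.

\begin{lemma}\label{lem:jacobi}
The map $L:\psi\mapsto(\xi_\mu(\psi))_{\mu\text{ low}}$ is injective on $\cK_0$. All low coefficients of $h_X$ vanish. At each $p\in\cB$, some coefficient of $h_X$ with $\gamma=1+1/m_p$ is nonzero.
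\end{lemma}
\begin{proof}
The term $J_\gamma\Theta_\mu$ contributes to $X_g$ a term of size $r^{\gamma-1}$. So $X_g$ is bounded near $p$ exactly when the low coefficients of $g$ vanish. If this holds everywhere for $\psi\in\cK$, then $X_\psi$ extends to a harmonic map $M\to\R^3$. It is constant, so $\psi$ is linear.

The map $X$ is bounded near $p$. It is an immersion, so $|X-X(p)|$ is comparable to $r^{1/m_p}$. This gives the other two claims.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $u$ be a capped solution and $p\in\cB$. After a linear function is subtracted, the modes $\gamma=0,1$ of $u$ vanish on and near the cap at $p$. Outside the cap,
\begin{equation}\label{eq:boundary}
u=\sum_\mu(\xi_\mu J_\gamma+\zeta_\mu J_{-\gamma})\Theta_\mu,\qquad \zeta_\mu=-\eta_\mu\varrho^{2\gamma}\xi_\mu ,
\end{equation}
and on the cap $v^u_p\sin\rho=\sum_\mu k_\mu\varrho^\gamma\xi_\mu\Theta_\mu$. Here
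\[
(\eta_\mu,k_\mu)=(1,\,2\gamma)\ \text{ (Koebe type)},\qquad
(\eta_\mu,k_\mu)=\Big(\frac{1-\gamma}{1+\gamma},\,\frac{2\gamma(1+\cos\rho)}{1+\gamma}\Big)\ \text{ (general type)}.
\]
In both cases $|\eta_\mu|\le1$, and $\eta_\mu>0$ for the low modes.
\end{lemma}
\begin{proof}
Let $U(r)$ be the coefficient of a mode with $\gamma>0$. On the cap it is a multiple of $\sin r$. Test \eqref{eq:capped} with a function in the same mode that equals $\sin r\,\Theta_\mu$ on the cap and is supported near it. Since
\[
\int_0^\rho(\cos^2r+\gamma^2-2\sin^2r)\sin r\,dr=\cos\rho\sin^2\rho+(\gamma^2-1)(1-\cos\rho),
\]
integration by parts outside the cap gives
\[
\sin\rho\,U'(\rho+)=\Big(\cos\rho+(\gamma^2-1)\frac{\kappa-\cos\rho}{\sin^2\rho}\Big)U(\rho).
\]
For $\gamma=1$ this says that $U$ is a multiple of $\sin r$ outside the cap too. For $\gamma\ne1$, inserting \eqref{eq:J} gives the stated values of $\eta_\mu$ and $k_\mu$.

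Now let $U$ be the mean of $u$ over $\phi$. Testing with a cutoff of $\cos r$ shows that $U$ and $\cos r$ have zero Wronskian outside the cap. After a multiple of $\cos r$ is subtracted, $U$ therefore vanishes there. We then test with $U$ on the cap, extended by zero. The second term of \eqref{eq:capped} is nonnegative. The first is positive unless $U=0$, because a disk smaller than a hemisphere has first Dirichlet eigenvalue greater than $2$.
\end{proof}

\subsection{Shrinking the caps}
The low modes are penalized at different powers of $\rho$, but all with the same sign. The following known fact about weighted least squares (see \cite{BT}) lets us treat them together.

\begin{lemma}\label{lem:weights}
For an injective real matrix $L$, the matrices $QL(L^TQL)^{-1}$ are uniformly bounded as $Q$ ranges over all positive diagonal matrices.
\end{lemma}
\begin{proof}
Let $L_J$ run over the invertible maximal square submatrices of $L$, where $J$ is the set of rows. By Cramer's rule and the Cauchy--Binet formula, $(L^TQL)^{-1}L^TQz$ is the average of the vectors $L_J^{-1}z_J$ with weights proportional to $\det Q_J\,(\det L_J)^2$. This bounds the transpose.
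\end{proof}

\begin{proposition}\label{prop:caps}
For all sufficiently small $\rho$ the following hold.
\begin{enumerate}
\item Every capped solution with zero periods is linear.
\item If $u_\rho$ is a capped solution with periods $\lambda$, then $v^{u_\rho}_p$ satisfies \eqref{eq:fourier} with $m=m_p$ at each $p\in\cB$.
\end{enumerate}
Moreover, after translations, $X_{u_\rho}\to X$ locally uniformly away from $\cB$ as $\rho\to0$.
\end{proposition}

\begin{proof}
Constants in this proof do not depend on $\rho$. Fix $\tau_0<1/10$ such that the disks $\{\tau<5\tau_0\}$ around the points of $\cB$ are disjoint. A bounded solution $g$ on such a disk, or on a smaller one, satisfies
\begin{equation}\label{eq:cauchy}
|\xi_\mu(g)|\le C\tau_1^{-\gamma}\sup_{\tau=\tau_1}|g| .
\end{equation}
Let $u$ be a capped solution with periods $s\lambda$. For small $\varrho$ and $\tau\ge\tau_0$, the second term of each mode in \eqref{eq:boundary} is at most half the first in modulus. So the regular series $\sum\xi_\mu J_\gamma\Theta_\mu$ converges on $\{\tau<5\tau_0\}$, and
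\[
\beta=\sup_\mu|\zeta_\mu|\tau_0^{-\gamma},\qquad\beta_+=\sup_{\mu\text{ high}}|\zeta_\mu|\tau_0^{-\gamma}
\]
are finite.

Let $S=\sum\zeta_\mu J_{-\gamma}\Theta_\mu$. Let $\chi$ be a cutoff function equal to $1$ for $\tau\le2\tau_0$ and to $0$ for $\tau\geq3\tau_0$. By means of the regular series, $u-sh_X-\chi S$ extends over the caps to a smooth function on $M$. Its image under $\Delta+2$ is supported in $\{2\tau_0\le\tau\le3\tau_0\}$ and is bounded by $C\beta$. By elliptic estimates for the Jacobi operator, after a linear function is subtracted,
\begin{equation}\label{eq:split}
u-sh_X-\chi S=\psi+g_1,\qquad\psi\in\cK_0,\quad\sup|g_1|\le C\beta .
\end{equation}
Therefore
\begin{equation}\label{eq:xi}
\xi_\mu=s\,\xi_\mu(h_X)+\xi_\mu(\psi)+O(\beta\tau_0^{-\gamma}).
\end{equation}
High modes have $\gamma\ge1+1/\bar m$. So \eqref{eq:boundary}, \eqref{eq:cauchy} and \eqref{eq:xi} give
\begin{equation}\label{eq:high}
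\beta_+\le C\varrho^{2+2/\bar m}\,(|s|+\|\psi\|+\beta).
\end{equation}

Next we estimate the low modes, for which $1/\bar m\le\gamma\le1-1/\bar m$. Apply Green's formula outside the caps to $u-sh_X$ and any $\psi'\in\cK_0$. It gives
\[
\sum_\mu2\gamma(1-\gamma^2)\,\zeta_\mu\,\xi_\mu(\psi')=0 .
\]
By \eqref{eq:cauchy} with $\tau_1=2\tau_0$, the high modes contribute $O(\beta_+\|\psi'\|)$. For a low mode we have $\xi_\mu(h_X)=0$, and so
\begin{equation}\label{eq:low}
-2\gamma(1-\gamma^2)\zeta_\mu=q_\mu\xi_\mu(\psi)+O(\varrho^{2/\bar m}\beta),\qquad q_\mu=2\gamma(1-\gamma^2)\eta_\mu\varrho^{2\gamma}>0 .
\end{equation}
With $Q=\operatorname{diag}(q_\mu)$, this shows $|L^TQL\psi|\le C(\beta_++\varrho^{2/\bar m}\beta)$. By Lemmas \ref{lem:jacobi} and \ref{lem:weights},
\[
|QL\psi|\le C(\beta_++\varrho^{2/\bar m}\beta).
\]
Together with \eqref{eq:low}, this gives $\beta\le C\beta_+$ for small $\varrho$. Since $L$ is injective and $q_\mu\geq\varrho^{2-2/\bar m}/C$, it also gives $\|\psi\|\le C\varrho^{-2+2/\bar m}\beta_+$. Now \eqref{eq:high} becomes $\beta_+\le C\varrho^{2+2/\bar m}|s|+C\varrho^{4/\bar m}\beta_+$. For small $\varrho$ we conclude that
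\begin{equation}\label{eq:final}
\beta\le C\varrho^{2+2/\bar m}|s|,\qquad\|\psi\|\le C\varrho^{4/\bar m}|s| .
\end{equation}

If $s=0$, then $u$ is linear outside the caps. By Lemma \ref{lem:boundary} it is linear everywhere. This proves (1).

Let $s=1$. A low mode at $p$ has $\gamma\le1-1/m_p$, so
\[
\varrho^\gamma|\xi_\mu|\le C\varrho^{-\gamma}\beta\le C\varrho^{1+1/m_p}\varrho^{2/\bar m}.
\]
By \eqref{eq:xi} and Lemma \ref{lem:jacobi}, some mode with $\gamma=1+1/m_p$ has $\varrho^\gamma|\xi_\mu|\ge\varrho^{1+1/m_p}/C$. The mode $\gamma=0$ of $v_p^u$ vanishes. Hence Lemma \ref{lem:boundary} gives (2).

Finally $|\zeta_\mu|\le C(\varrho^2/\tau_0)^\gamma$, so $S\to0$ locally uniformly away from $\cB$. By \eqref{eq:split} and \eqref{eq:final}, $u_\rho-h_X\to0$ there as well. Interior estimates give convergence of the gradients.
\end{proof}

\section{The period problem}\label{sec:periods}

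We fix $\rho$ as in Proposition \ref{prop:caps} and consider the Gauss polyhedra $(P_n,N^n)$ of Section \ref{sec:gauss}. Constants may now depend on $\rho$, but not on $n$. Put
\[
E(h)=\sum_{i\text{ round}}\ \sum_j\ell_{ij}(h)^2 .
\]

\begin{proposition}\label{prop:discrete}
For large $n$, every homomorphism $\pi_1(M)\to\R^3$ is the period homomorphism of a discrete minimal surface with Gauss polyhedron $(P_n,N^n)$, which is unique up to translation. Let $h_n$ describe the one with periods $\lambda$. Then $E(h_n)$ is bounded. After translations, $h_n$ converges weakly in $H^1_{\rm loc}$ to a capped solution $u_\rho$. For large $n$, all branched faces of $h_n$ are saddle faces.
\end{proposition}

\begin{proof}
\emph{An a priori estimate.} Let $h_n^0$ be the piecewise linear interpolant of $\langle Y,N^n\rangle$. Its faces at the poles and at their neighbors are collapsed. By Lemma \ref{lem:mesh}(2), its edge lengths elsewhere are $O(\theta_{ij})$. Hence $E(h_n^0)\le C$, and $h_n^0\to h^0$ in $H^1_{\rm loc}$.

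For an unbranched face, translating a vertex to the origin in \eqref{eq:mixed} shows that
\begin{equation}\label{eq:perimeter}
|A_i(h,g)|\le\sum_j|\ell_{ij}(h)|\,\sum_j|\ell_{ij}(g)| .
\end{equation}
Round vertices have bounded degree. So $\sum_i|A_i(h,h_n^0)|\le CE(h)^{1/2}$ for every $h$ with periods.

Suppose $h=sh_n^0+w$ is minimal, where $w$ is piecewise linear on $M$. By \eqref{eq:sym} we have $\sum_ic_iA_i(h,w)=\sum_iw_iA_i(h,c)=0$. Hence
\begin{equation}\label{eq:area}
\Big|\sum_ic_iA_i(h,h)\Big|=\Big|s\sum_ic_iA_i(h,h_n^0)\Big|\le C|s|E(h)^{1/2}.
\end{equation}
By Lemma \ref{lem:mink}, the terms with $i\notin\cB$ on the left are nonpositive, and their sum is at most $-E(h)/C$. The star of a pole $p$ contains the disk $\{r<\rho/2\}$, so
\[
A_p(h,h)=A_p(w,w)\le\tfrac12\int(v_p^w)^2\le C\|w\|_{L^2}^2 .
\]
With \eqref{eq:area}, these bounds give $E(h)+\sum_i|A_i(h,h)|\le C(\|w\|_{L^2}^2+s^2)$. The same bound follows for $\sum_i|A_i(w,w)|$ by expanding $w=h-sh_n^0$. By \eqref{eq:galerkin},
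\begin{equation}\label{eq:garding}
E(h)+\|w\|_{H^1}^2\le C(\|w\|_{L^2}^2+s^2).
\end{equation}

\emph{Limits are capped solutions.} Let $h_n=s_nh_n^0+w_n$ be minimal, with $s_n$ and $\|w_n\|_{L^2}$ bounded. Along a subsequence, $s_n\to s$, and $w_n\to w$ weakly in $H^1$ and strongly in $L^2$. By \eqref{eq:conical} and Lemma \ref{lem:mesh}(1), $w\in W_\rho$ and $v_p^{w_n}\to v_p^w$ weakly in $H^1$.

Let $g\in W_\rho$ be smooth away from $\cB$ and have the form $g_p\cos r+v_p^g\sin r$ on neighborhoods of the closed caps. Such functions are dense in $W_\rho$. Indeed, subtracting a cutoff of this expression from an element of $W_\rho$ leaves a function that vanishes on the caps, and $v_p^g$ can be smoothed.

Let $g_n$ be the piecewise linear interpolant of $g$. On the star of $p$, the function $v_p^{g_n}$ interpolates $v_p^g$ at directions whose gaps tend to $0$. The remaining triangles are small and have angles bounded below. Hence the $g_n$ are uniformly Lipschitz, $g_n\to g$ in $H^1$, and $v_p^{g_n}\to v_p^g$ in $H^1$.

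As before, $\sum_ic_iA_i(h_n,g_n)=0$. Writing $a_n$ for the form $a$ of $N^n$, we get from \eqref{eq:galerkin}
\begin{equation}\label{eq:consistency}
a_n(h_n,g_n)+2\sum_i(1-c_i)A_i(h_n,g_n)=0 .
\end{equation}
For the general type the sum vanishes. For the Koebe type, $c_p\to\kappa$ at the poles, and all other vertices are round with $1-c_i\le R_i^2$. By \eqref{eq:perimeter}, the round vertices contribute at most
\[
C\sum_{i\text{ round}}R_i^2\sum_j|\ell_{ij}(h_n)|\le C\max_{i\text{ round}}R_i\,\Big(\sum_iR_i^2\Big)^{1/2}E(h_n)^{1/2}\longrightarrow0 .
\]
Thus \eqref{eq:consistency} converges to \eqref{eq:capped} for $u=sh^0+w$.

\emph{Existence and convergence.} Translate so that $w$ is $L^2$-orthogonal to the linear functions. For large $n$, every minimal $sh_n^0+w$ then satisfies $\|w\|_{L^2}\le C|s|$. Otherwise we could find a sequence with $\|w_n\|_{L^2}=1$ and $s_n\to0$. Its limit would be a nonzero capped solution with zero periods, orthogonal to the linear functions. This contradicts Proposition \ref{prop:caps}(1).

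In particular, the kernel of the map $w\mapsto(A_i(w,c))_i$ consists of the linear functions. This map is symmetric by \eqref{eq:sym}. If $h'$ is piecewise linear with arbitrary periods, then $(A_i(h',c))_i$ is orthogonal to the linear functions, again by \eqref{eq:sym}. So there is a $w$, unique up to a linear function, such that $h'+w$ is minimal.

For $s=1$ the $w_n$ are bounded, so $E(h_n)$ is bounded by \eqref{eq:garding}. Every subsequential limit is a normalized capped solution. There is at most one of these, so the whole sequence converges. The Fourier coefficients of $v_p^{h_n}$ converge too. Hence the strict inequality of Proposition \ref{prop:caps}(2) holds for $h_n$ when $n$ is large, and Lemma \ref{lem:saddle}(3) applies.
\end{proof}

To apply Section \ref{sec:faces}, we need uniform convergence of the vertices $f^n_T$ of $h_n$ along suitable curves. This is a Courant--Lebesgue argument. From now on, distances on $M$ and $\tilde M$ are measured in the smooth metric induced by $X$.

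\begin{lemma}\label{lem:circles}
Let $x\in\tilde M$ and let $0<t<t'$ be small. Suppose the closed annulus with center $x$ and radii $t,t'$ avoids the closed caps. Then there are radii $t_n\in[t,t']$ such that
\[
\max\big\{|f^n_T-X_{u_\rho}(z)|\ :\ z\in T,\ T\cap\partial D(x,t_n)\neq\emptyset\big\}\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
We work in a slightly larger annulus, in which all vertices are round for large $n$. The step function equal to $f^n_T$ on $T$ is $\nabla h_n+h_nN^n$, so it converges weakly to $X_{u_\rho}$. Its total variation is at most $C\sum|\ell_{ij}|\theta_{ij}\le CE(h_n)^{1/2}$. Hence it converges in $L^1$.

Let $\epsilon_T$ be the diameter of $T$, choose $z_T\in T$, and put $d_T=\min\{1,|f^n_T-X_{u_\rho}(z_T)|\}$. Then
\[
\sum_T\epsilon_T^2d_T^2\to0,\qquad\sum_{T\sim T'}(d_T-d_{T'})^2\le C ,
\]
where $T\sim T'$ means that the triangles share an edge. The triangles meeting a given circle are connected through shared edges. So among them
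\[
\max d_T^2\le\min d_T^2+\sum_{T\sim T'}|d_T^2-d_{T'}^2| .
\]
Integrate this over the radius. A triangle $T$ meets the circle for a set of radii of length at most $\epsilon_T$. By the Cauchy--Schwarz inequality, the integral is at most $C\sum\epsilon_T^2d_T^2+C(\sum\epsilon_T^2d_T^2)^{1/2}$, which tends to $0$.
\end{proof}

\section{Embedded triply periodic surfaces}\label{sec:embedded}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For small $\rho$ and large $n$, let $f$ be the discrete minimal surface with periods $\lambda$ given by Proposition \ref{prop:discrete}. It descends to $\R^3/\Lambda$ and satisfies (1) and (3). Its branched faces are saddle faces. It remains to prove (2).

\emph{Uniform convergence.} Let $\epsilon>0$ be small. Cover $M$ by finitely many disks $D(x_l,t_l)$. Choose them, together with radii $t_l'$, so that $t_l<t_l'<\epsilon$ and the closed annuli between the radii $t_l$ and $t_l'$ avoid $\cB$.

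By Proposition \ref{prop:caps}, we can take $\rho$ so small that the closed caps avoid these annuli and $|X_{u_\rho}-X|<\epsilon$ on the annuli. Taking $\rho$ small and then $n$ large, we may also assume that all triangles have diameter less than $\epsilon$ and that $|N^n-N|<\epsilon$.

Fix $l$, lift the disk to $\tilde M$, and let $I$ be the set of vertices inside the circle given by Lemma \ref{lem:circles}. A triangle with one vertex in $I$ and one outside meets this circle. So for large $n$, the edges of $f$ that carry $\Gamma$ lie within $3\epsilon$ of $X(x_l)$.

Condition $(*)$ holds for $\bn=N(x_l)$, and also for a vector $\bn$ at angle $\pi/4$ from it. Apply Corollary \ref{cor:argument}(1) to both projections. It shows that all faces in $I$ lie within $C\epsilon$ of $X(x_l)$. Hence, with $C$ depending only on $X$,
\begin{equation}\label{eq:close}
|f_T-X(z)|+|N^n_i-N(z)|\le C\epsilon\qquad\text{for all triangles }T,\text{ vertices }i\in T\text{ and points }z\in T.
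\end{equation}
In particular, the faces have diameter $O(\epsilon)$.

\emph{Embeddedness.} Fix $t>0$, independent of $\epsilon$, such that for every $x\in\tilde M$ the piece $X(D(x,2t))$ is a graph of small slope over its tangent plane at $x$. Let $\pr$ be the projection along $\bn=N(x)$. We have oriented $M$ by its Gauss map, and the Gaussian curvature is negative away from finitely many points. So $\pr\circ X$ reverses orientation.

Let $I$ be the set of vertices in $D(x,t)$, and take $\epsilon$ much smaller than $t$. Then $(*)$ holds. The union of the dual cells of $I$ has its boundary within $O(\epsilon)$ of $\partial D(x,t)$. By \eqref{eq:close}, the cycle $\Gamma$ is uniformly close to the image of this boundary under $\pr\circ X$. Hence $\wind(\Gamma,\cdot)=-1$ on the disk $O$ of radius $t/2$ around $\pr X(x)$.

By Corollary \ref{cor:argument}(2), the faces in $I$ that project into $O$ are points or negatively oriented simple polygons. Since $x$ is arbitrary, this holds for all faces, and they glue to a closed surface $\Sigma$.

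Let $O'$ be the concentric disk of radius $t/4$. Adding winding numbers shows that a generic point of $O'$ is covered by exactly one face in $I$. As observed in Section \ref{sec:faces}, the projection is open, and so it is injective over $O'$. Thus the faces in $I$ form a graph over $O'$. By \eqref{eq:close}, this graph differs from the smooth graph by $O(\epsilon)$ in both height and slope.

Send each point of the face $i$ to the nearest point of the piece $X(D(i,t))$. For small $\epsilon$ this is a well-defined continuous map $\Sigma\to M$. A preimage of $x$ lies in a face near $x$, and therefore in the graph over $O'$. The normal line at $x$ meets this graph exactly once. So the map is a homeomorphism, and $\Sigma$ is the normal graph of a function $\varphi$ with $\sup|\varphi|+\Lip\varphi=O(\epsilon)$. Taking $\epsilon$ small proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} A.~Ben-Tal and M.~Teboulle, \emph{A geometric property of the least squares solution of linear equations}, Linear Algebra Appl. 139 (1990), 165--170.

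\bibitem{BBS} A.~I. Bobenko, U.~B\"ucking and S.~Sechelmann, \emph{Discrete minimal surfaces of Koebe type}, in Modern Approaches to Discrete Curvature, Lecture Notes in Math. 2184, Springer, 2017.

\bibitem{BHS} A.~I. Bobenko, T.~Hoffmann and B.~A. Springborn, \emph{Minimal surfaces from circle patterns: geometry from combinatorics}, Ann. of Math. (2) 164 (2006), 231--264.

\bibitem{BPW} A.~I. Bobenko, H.~Pottmann and J.~Wallner, \emph{A curvature theory for discrete surfaces based on mesh parallelity}, Math. Ann. 348 (2010), 1--24.

\bibitem{Ch} L.~P. Chew, \emph{Guaranteed-quality triangular meshes}, Technical Report 89-983, Cornell University, 1989.

\bibitem{GGT} S.~J. Gortler, C.~Gotsman and D.~Thurston, \emph{Discrete one-forms on meshes and applications to 3D mesh parameterization}, Comput. Aided Geom. Design 23 (2006), 83--112.

\bibitem{GW} K.~Gro{\ss}e-Brauckmann and M.~Wohlgemuth, \emph{The gyroid is embedded and has constant mean curvature companions}, Calc. Var. Partial Differential Equations 4 (1996), 499--523.

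\bibitem{IL} I.~Izmestiev and W.~Y. Lam, \emph{Discrete Laplacians -- spherical and hyperbolic}, preprint, 2024.

\bibitem{KPS} M.~Koiso, P.~Piccione and T.~Shoda, \emph{On bifurcation and local rigidity of triply periodic minimal surfaces in $\R^3$}, Ann. Inst. Fourier 68 (2018), 2743--2778.

\bibitem{Lam1} W.~Y. Lam, \emph{Discrete minimal surfaces: critical points of the area functional from integrable systems}, Int. Math. Res. Not. (2018), 1808--1845.

\bibitem{Lam2} W.~Y. Lam, \emph{Minimal surfaces from infinitesimal deformations of circle packings}, Adv. Math. 362 (2020); arXiv:1712.08564.

\bibitem{LP} W.~Y. Lam and U.~Pinkall, \emph{Holomorphic vector fields and quadratic differentials on planar triangular meshes}, in Advances in Discrete Differential Geometry, Springer, 2016, 241--265.

\bibitem{LY} W.~Y. Lam and M.~Yasumoto, \emph{Discrete minimal surfaces: old and new}, arXiv:2510.23757.

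\bibitem{MM} Y.~Martinez-Maure, \emph{Indice d'un h\'erisson: \'etude et applications}, Publ. Mat. 44 (2000), 237--255.

\bibitem{MR} S.~Montiel and A.~Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, in Global Differential Geometry and Global Analysis, Lecture Notes in Math. 1481, Springer, 1991, 147--174.

\bibitem{RS} B.~Rodin and D.~Sullivan, \emph{The convergence of circle packings to the Riemann mapping}, J. Differential Geom. 26 (1987), 349--360.

\bibitem{Ro} W.~Rossman, \emph{Infinite periodic discrete minimal surfaces without self-intersections}, arXiv:math/0410314.

\bibitem{St} K.~Stephenson, \emph{Introduction to Circle Packing}, Cambridge University Press, 2005.

\bibitem{Tr} M.~Traizet, \emph{On the genus of triply periodic minimal surfaces}, J. Differential Geom. 79 (2008), 243--275.

\bibitem{Tu} W.~T. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. (3) 13 (1963), 743--767.

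\end{thebibliography}

\end{document}
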